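\documentclass[a4paper]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A: hub dynamics on the star}
\newtheorem*{thmB}{Theorem B: local structure of the power-law network}
\newtheorem*{thmC}{Theorem C: hub dynamics on the power-law network}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ldn}{\lambda_{\mathrm{ldn}}}
\DeclareMathOperator{\freq}{freq}

\title{Mean-field reduction for hub dynamics with one bad set per hub}
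\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Bian, Lamb and Pereira proved that the hubs of a locally star-like network of random circle maps follow a one-dimensional mean-field system, except at a set of times of exponentially small frequency. We give a one-page proof of their reduction theorem. An integration by parts bounds the mean-field error, for all coupling functions and hub states at once, by a single observable, and Jensen's inequality estimates its tail. No Fourier truncation is needed. The resulting bound is stronger, and the argument also works for Lipschitz couplings. We then give short proofs of the applications to star and power-law networks, including the long-time and Gaussian estimates. The power-law statements need some corrections, which we show to be necessary.

\tableofcontents

\section{Introduction}

In a heterogeneous network, a few hubs interact with a great many poorly connected nodes. The latter barely feel the coupling, so one expects their joint effect on a hub to be close to an integral against the stationary measure of the isolated dynamics. For expanding maps this dimensional reduction was studied by Pereira, van Strien and Lamb \cite{PvSL}, and was established over exponentially long times by Pereira, van Strien and Tanzi \cite{PvST}. Bian, Lamb and Pereira \cite{BLP} proved it for random node dynamics on networks with no gap in the degree distribution.

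The error of the reduction is an average of terms $h(z,y_j)$ over the neighbors $j$ of a hub. The hub state $z$ depends on the past of the $y_j$, so a concentration inequality has to hold uniformly in $z$, and also in the random function $h$. In \cite{BLP}, following \cite{PvST}, uniformity comes from Fourier series. Recent work on globally coupled maps \cite{AT} obtains it from a finite net of values of $z$. Both methods discretize, control the discretization error, and take a union bound over about $1/\varepsilon$ events at precision $\varepsilon$.

We know of no proof of the theorem of \cite{BLP} other than the original one, and we simplify it in three places:
\begin{itemize}
\item[] i) One bad set per hub. Lemma \ref{lem:bad} replaces the decay of Fourier coefficients, the choice of a cutoff, the separate estimates for high and low modes, and the union bound over modes.
\item[] ii) Frequency of visits. Our bad set is closed, so weak convergence bounds the frequency of visits directly, with no discussion of its boundary.
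\item[] iii) Typicality for contractions. Time averages are tail random variables. Birkhoff's theorem then identifies them without the coding map, the Letac principle or Breiman's ergodic theorem.
\end{itemize}
No result of \cite{BLP} is used in our proofs.

\subsection{Network random dynamical system}

Let $G$ be a graph on the nodes $1,\dots,N$. Write $\Nil_i$ for the set of neighbors of $i$, $k_i=\#\Nil_i$ for its degree, and $\Delta_0=\max_i k_i$. At coupling strength $\alpha>0$, the states $x_i^t\in\T=\R/\Z$ evolve by
\begin{equation}\label{eq:dyn}
x_i^{t+1}=f_i^t(x_i^t)+\frac{\alpha}{\Delta_0}\sum_{j\in\Nil_i}h_i^t(x_i^t,x_j^t)\mod 1,\qquad t=0,1,\dots
\end{equation}
The node maps $f_i^t:\T\to\T$ and the coupling functions $h_i^t:\T^2\to\R$ depend on a noise realization, which we omit from the notation. The distance on $\T$ is $d$.

Given scales $\Delta,\delta>0$, the \emph{hubs} and the \emph{low degree nodes} are
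\[
\Hil=\{i:k_i\ge\Delta\},\qquad \Lil=\{j:k_j\le\delta\},\qquad M=\#\Hil\ge1,\quad L=\#\Lil .
\]
Strict inequalities would change nothing below. For a hub $i$, put $J_i=\Nil_i\cap\Lil$, $n_i=\#J_i$ and $\nu_i=n_i/k_i$. For $\nu\in(0,1]$, the graph is \emph{$(\Delta,\delta,\nu)$-locally star-like} if $\nu_i\ge\nu$ for every hub. In that case
\begin{equation}\label{eq:count}
\nu\Delta\le n_i\le\Delta_0,\qquad k_i-n_i\le(1-\nu)\Delta_0,\qquad i\in\Hil.
\end{equation}

Let $\mu$ be a probability measure on $\T$; in applications it is the stationary measure of the node dynamics. The \emph{effective coupling strength} of hub $i$ is $\alpha_i=\alpha n_i/\Delta_0\le\alpha$, and its \emph{fluctuation} is
\[
\xi_i^t=\frac{\alpha}{\Delta_0}\sum_{j\in\Nil_i}h_i^t(x_i^t,x_j^t)-\alpha_i\int h_i^t(x_i^t,y)\dd\mu(y).
\]
Thus the hub follows the reduced map $z\mapsto f_i^t(z)+\alpha_i\int h_i^t(z,y)\dd\mu(y)$ up to the error $\xi_i^t$. We write $\|\xi^t\|=\max_{i\in\Hil}|\xi_i^t|$ and, for a set $E$ of times,
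\[
\freq E=\limsup_{T\to\infty}\frac1T\,\#\big(E\cap\{0,\dots,T-1\}\big).
\]

\begin{eg}[\cite{BLP}]\label{eg}
Let the $\omega_i^t$ be independent and uniform on $\{0,1,2,3\}$, and take
\[
f_i^t(x)=\frac{d(x,0)}2+\frac{\omega_i^t}4,\qquad h_i^t(x,y)=\sin2\pi y-\sin2\pi x-\frac{\omega_i^t}{3.6}.
\]
The initial state $x^0$ is uniform on $\T^N$ and independent of the noise. The node maps contract at rate $1/2$. If $x$ is uniform on $\T$, then $d(x,0)/2$ is uniform on $[0,1/4]$, so $\mu=\mathrm{Leb}$ is stationary.
\end{eg}

\subsection{Statement of the main result}

The theorem concerns one trajectory, for one realization of the noise.

\begin{theorem}[Reduction on a locally star-like network]\label{thm:main}
Let $(x^t)$ solve \eqref{eq:dyn} on a $(\Delta,\delta,\nu)$-locally star-like graph. Suppose that the coupling functions are $C^4$ in the second variable, with $|\partial_y^{\,p}h_i^t|\le K_p$ for $p=0,1,4$ and positive constants $K_p$. Suppose also that there are $\varepsilon_s\ge0$ and a sequence $y^t\in\T^{\Lil}$ such that
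\begin{gather}
d(x_j^t,y_j^t)\le\varepsilon_s\quad\text{for all }j\in\Lil,\ t\ge0,\tag{Shadowing}\\
\frac1T\sum_{t<T}g(y^t)\longrightarrow\int g\dd\mu^{\otimes L}\quad\text{for all }g\in C(\T^{\Lil}).\tag{Typicality}
\end{gather}
Then, for every positive $\varepsilon\ge4\alpha K_1\varepsilon_s$,
\begin{equation}\label{eq:main}
\freq\big\{t:\|\xi^t\|>\varepsilon+\alpha(1-\nu)K_0\big\}\le 2M\exp\Big(-2\cdot288^2\,\frac{\nu\Delta\varepsilon^2}{\alpha^2K_4^2}\Big).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.18]{BLP}. There $y^t$ is an orbit of the uncoupled system, $\varepsilon\ge\alpha\Delta^{-1/2}$ is assumed in addition, and the bound is
\[
4MD\exp\big(-450\,\nu\Delta\varepsilon^2\alpha^{-2}K^{-2}\big),
\]
where $K$ is the supremum of the $C^4$ norms of the coupling functions and the positive integer $D\asymp K/\varepsilon$ is the Fourier cutoff. We may take $K_4=K$, so \eqref{eq:main} improves both the prefactor and the exponent. The star, with $(\Delta,\delta,\nu)=(L,1,1)$ and $M=1$, gives \cite[Theorem 2.4]{BLP}. (That statement omits the square on $K$ which appears in its proof.)

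\textbf{Main ideas of proof.} We keep the outline of \cite{PvST,BLP}: replace the low degree nodes by their shadow, and count its visits to a set of small measure. The change is in the choice of that set. Up to a constant, every $C^4$ function on the circle is a superposition of translates of one fixed kernel. The mean-field error is therefore bounded by the \emph{average} of the errors of these translates. By convexity, an exponential moment bound for each translate passes to the average at no cost.

The ingredients are classical. The kernel is the fourth Bernoulli polynomial, normalized as in the Euler--Maclaurin formula and shifted by a constant. Bounding an integration error by a derivative times a discrepancy is the idea of Koksma's inequality \cite{KN}. With one derivative in place of four, our observable is a relative of the Wasserstein distance between $\mu$ and an empirical measure, whose concentration is well studied \cite{Boissard,BL}. Our contribution is the use of these tools in the hub problem.

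\subsection{Dynamics on the star network}

The next three theorems carry the same letters as in \cite{BLP}. A \emph{window} is a finite set of consecutive times.

\begin{thmA}
Consider Example \ref{eg} on the star with $L\ge2$ leaves, and let $\alpha\le L^{1/2}/144$. The fluctuation $\xi^t$ of the hub has the following properties.
\begin{enumerate}
\item[\rm(i)] \textbf{Asymptotic frequency.} If $\varepsilon\ge3\alpha L^{-1/2}$, then almost surely
\[
\freq\{t:|\xi^t|>\varepsilon\}\le\exp(-L\varepsilon^2\alpha^{-2}/9).
\]
\item[\rm(ii)] \textbf{Long time windows.} If $0<\kappa<1/2$ and $I$ is a window with $\#I\le\exp(2L^{1-2\kappa})$, then
\[
\PP\Big(\max_{t\in I}|\xi^t|\le3\alpha L^{-\kappa}\Big)\ge1-\exp(-L^{1-2\kappa}).
\]
\item[\rm(iii)] \textbf{Gaussian fluctuations.} Let $F$ be the centered normal distribution function of variance $\alpha^2/(2L)$. For all $t\ge0$ and $s\in\R$,
\[
F(s-36\alpha^2/L)-4L^{-1/2}\le\PP(\xi^t\le s)\le F(s+36\alpha^2/L)+4L^{-1/2}.
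\]
\end{enumerate}
\end{thmA}

In \cite{BLP} the window length is written $T\ge\exp(L^{1-2\kappa})$. As the proof there shows, this means that such a length can be attained; item (ii) attains its square. The same reading applies to Theorem C.

\subsection{Dynamics on power-law networks}

Fix $\beta>2$ and $c_{\mathrm{hub}},\ldn\in(0,1)$, and put $a=1/(\beta-1)$. The Chung--Lu power-law graph \cite{CL} has weights
\begin{equation}\label{eq:weights}
w_j=(1-a)\,wN^a(i_0+j-1)^{-a},\qquad i_0=N\big((1-a)w/m\big)^{\beta-1},\qquad j=1,\dots,N,
\end{equation}
so that $w_1=m$. Each edge $ij$ is present independently with probability $\min\{1,w_iw_j/V\}$, where $V=\sum_jw_j$. Loops may be allowed or forbidden. As $N\to\infty$, we take $w$ bounded away from zero and
\[
m\asymp N^a,\qquad\Delta\sim c_{\mathrm{hub}}m,\qquad\delta\asymp\Delta^{\ldn},\qquad w=o(\delta).
\]
We set $\nu=\min_{i\in\Hil}\nu_i$ and
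\[
q=(w/\delta)^{\beta-2}\asymp N^{-\ldn\frac{\beta-2}{\beta-1}}w^{\beta-2}.
\]

\begin{thmB}
With probability $1-O(N^{-1})$,
\[
M\asymp w^{\beta-1},\qquad L\sim N,\qquad1-\nu=O(q+\Delta^{-1}\log N).
\]
\end{thmB}

\begin{thmC}
Consider Example \ref{eg} on a graph satisfying the conclusions of Theorem B, with $\alpha=o\big((\Delta/\delta)^{1/2}\big)$. The following hold for large $N$.
\begin{enumerate}
\item[\rm(i)] \textbf{Asymptotic frequency.} Let $\varepsilon\ge\max\{\frac{17}2\alpha(1-\nu),\,34\pi\alpha^2\delta/\Delta\}$ and $u=\nu\Delta\varepsilon^2\alpha^{-2}$. Almost surely,
\[
\freq\{t:\|\xi^t\|>\varepsilon\}\le2Me^{-u/18}.
\]
The right side is at most $e^{-u/19}$ when $u\ge342\log(2M)$.
\item[\rm(ii)] \textbf{Long time windows.} Fix $0<\kappa<\min\{1/2,1-\ldn\}$ and suppose that $1-\nu\le\Delta^{-\kappa}/12$. For every window $I$ with $\#I\le\exp(2\Delta^{1-2\kappa})$,
\[
\PP\Big(\max_{t\in I}\|\xi^t\|\le3\alpha\Delta^{-\kappa}\Big)\ge1-\exp(-\Delta^{1-2\kappa}).
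\]
\item[\rm(iii)] \textbf{Gaussian fluctuations.} For $i\in\Hil$, let $F_i$ be the centered normal distribution function of variance $\alpha_i^2/(2n_i)$. For all $t\ge0$ and $s\in\R$,
\[
F_i(s-\eta)-4n_i^{-1/2}\le\PP(\xi_i^t\le s)\le F_i(s+\eta)+4n_i^{-1/2},
\]
where
\begin{equation}\label{eq:eta}
\eta=\frac{34\pi}3\,\frac{\alpha^2\delta}\Delta+\frac{17}6\,\alpha(1-\nu).
\end{equation}
Here $n_i^{-1/2}=O(N^{-a/2})$ and, for bounded $\alpha$, $\eta=O(N^{-a(1-\ldn)}+q)$.
\end{enumerate}
\end{thmC}

\begin{rem}[Corrections]\label{rem:corr}
Apart from improvements, Theorems B and C depart from the statements in \cite{BLP} at four points. At each of them the uncorrected statement is false for some admissible parameters; see Appendix \ref{sec:necessary}.
\begin{enumerate}
\item[(a)] Theorem B has the extra term $\Delta^{-1}\log N$. It is absorbed by $q$ if $\ldn(\beta-2)<1$, and hence whenever $\beta\le3$.
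\item[(b)] In C(i), the bound $e^{-u/19}$ needs a lower bound on $u$. Ours is automatic for large $N$ if $\varepsilon\ge(\delta^{-1}\log N)^{1/2}$, and hence for every fixed $\varepsilon$.
\item[(c)] C(ii) needs a condition on $1-\nu$. In the range $\kappa<\ldn(1-a)$ of \cite{BLP}, ours follows from Theorem B whenever $w=O(\delta^{1-a})$, and hence for bounded mean degree.
\item[(d)] In C(iii), the fraction $\frac{\beta-2}{\beta-1}$ in the exponent of $q$ is printed upside down in \cite{BLP}. (The $O$-term there also treats $\alpha$ as a constant.)
\end{enumerate}
The lower bound on $w$ is implicit in \cite{BLP}, since $1\le M\asymp w^{\beta-1}$.
\end{rem}

Section \ref{sec:reduction} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:examples} checks its hypotheses for random contractions and proves Theorem B. Theorems A and C are derived in the appendix.

\section{Dimensional reduction}\label{sec:reduction}

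We use two textbook facts. The first is Hoeffding's bound \cite{Hoeffding}: if $S$ is the average of $n$ independent centered random variables, each with values in an interval of length $\ell$, then
\begin{equation}\label{eq:hoeffding}
\E e^{sS}\le e^{s^2\ell^2/(8n)}\quad(s\in\R),\qquad\PP(|S|\ge r)\le2e^{-2nr^2/\ell^2}\quad(r>0).
\end{equation}
The second is the portmanteau theorem \cite[Theorem 2.1]{Billingsley}, by which (Typicality) implies
\begin{equation}\label{eq:closed}
\freq\{t:y^t\in B\}\le\mu^{\otimes L}(B)\quad\text{for every closed }B\subseteq\T^{\Lil}.
\end{equation}

\subsection{The bad set}

Let $b$ be the continuous function on $\T$ given by $b(u)=u^2(1-u)^2/24$ for $0\le u\le1$. It takes values in $[0,\ell]$ with $\ell=1/384$. For $y\in\T^n$, define
\[
S_u(y)=\frac1n\sum_{j=1}^nb(u-y_j)-\int b(u-v)\dd\mu(v),\qquad W(y)=\int_\T|S_u(y)|\dd u .
\]
The function $W$ is continuous, so the \emph{bad set} $\{W\ge r\}$ is closed.

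\begin{lemma}[One observable controls all smooth averages]\label{lem:bad}
For all $g\in C^4(\T)$, $y\in\T^n$ and $r>0$,
\begin{gather}
\Big|\frac1n\sum_{j=1}^ng(y_j)-\int g\dd\mu\Big|\le\|g^{(4)}\|_\infty\,W(y),\label{eq:dom}\\
\mu^{\otimes n}\{W\ge r\}\le2e^{-2nr^2/\ell^2}.\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Each of $b,b',b''$ has equal values at $0$ and $1$, and $b'''(u)=u-\frac12$ on $(0,1)$. Integration by parts gives, for $v\in\T$,
\begin{equation}\label{eq:parts}
\int_\T b(u-v)g^{(4)}(u)\dd u=\int_0^1\big(\tfrac12-u\big)g'(v+u)\dd u=\int_\T g(u)\dd u-g(v).
\end{equation}
Average this over $v=y_1,\dots,y_n$ and subtract its integral against $\mu$. The left side of \eqref{eq:dom} then equals $|\int S_u(y)g^{(4)}(u)\dd u|$, which proves \eqref{eq:dom}.

Now let $y$ have law $\mu^{\otimes n}$. For $s>0$, Jensen's inequality in $u$ and \eqref{eq:hoeffding} give
\[
\E e^{sW}\le\int_\T\E e^{s|S_u|}\dd u\le\int_\T\E\big(e^{sS_u}+e^{-sS_u}\big)\dd u\le2e^{s^2\ell^2/(8n)}.
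\]
Markov's inequality with $s=4nr/\ell^2$ yields \eqref{eq:tail}.
\end{proof}

\subsection{Proof of the reduction theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the definition of $\xi_i^t$, discard the neighbors outside $\Lil$ and replace $x_j^t$ by $y_j^t$ for the others. This leaves
\[
Y_i^t=\alpha_i\Big[\frac1{n_i}\sum_{j\in J_i}h_i^t(x_i^t,y_j^t)-\int h_i^t(x_i^t,v)\dd\mu(v)\Big].
\]
By \eqref{eq:count} and (Shadowing),
\begin{equation}\label{eq:compare}
|\xi_i^t-Y_i^t|\le\alpha(1-\nu)K_0+\alpha K_1\varepsilon_s ,
\end{equation}
and the last term is at most $\varepsilon/4$. Put $r=3\varepsilon/(4\alpha K_4)$ and consider the closed set
\[
B=\bigcup_{i\in\Hil}\big\{y\in\T^{\Lil}:W\big((y_j)_{j\in J_i}\big)\ge r\big\}.
\]
If $y^t\notin B$, then \eqref{eq:dom} with $g=h_i^t(x_i^t,\cdot)$ gives $|Y_i^t|\le\alpha K_4r=3\varepsilon/4$ for every hub. Hence $\|\xi^t\|\le\varepsilon+\alpha(1-\nu)K_0$. By \eqref{eq:closed}, \eqref{eq:tail} and $n_i\ge\nu\Delta$, the remaining times have frequency at most
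\[
\mu^{\otimes L}(B)\le2M\exp(-2\nu\Delta r^2/\ell^2).
\]
Since $r/\ell=288\,\varepsilon/(\alpha K_4)$, this is \eqref{eq:main}.
\end{proof}

\begin{rem}[Lipschitz couplings]
The second equality in \eqref{eq:parts} holds for every Lipschitz $g$. We may therefore repeat the proof with $b(u)=\frac12-u$ on $[0,1)$, $\ell=1$, and $g'$ in place of $g^{(4)}$. The function $W$ is still continuous, because translation is continuous in $L^1(\T)$. So Theorem \ref{thm:main} holds for bounded couplings that are only $K_1$-Lipschitz in the second variable, with right side $2M\exp(-\frac98\nu\Delta\varepsilon^2\alpha^{-2}K_1^{-2})$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Shadowing and Typicality for random contractions}

\begin{prop}\label{prop:contr}
Let the node maps $f_j^t$ be independent and identically distributed, with stationary measure $\mu$ and Lipschitz constant at most $\lambda<1$. Assume $|h_j^t|\le K_0$. Define the uncoupled orbit by $y_j^0=x_j^0$ and $y_j^{t+1}=f_j^t(y_j^t)$ for $j\in\Lil$. Then (Shadowing) holds with
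\[
\varepsilon_s=\frac{\alpha\delta K_0}{(1-\lambda)\Delta_0},
\]
and almost surely (Typicality) holds for all initial conditions simultaneously.
\end{prop}

\begin{proof}
The first claim follows by induction from
\[
d(x_j^{t+1},y_j^{t+1})\le\lambda\,d(x_j^t,y_j^t)+\alpha\delta K_0/\Delta_0 .
\]

For the second, fix $g\in C(\T^{\Lil})$, and let $\overline g$ and $\underline g$ be the upper and lower limits of $\frac1T\sum_{t<T}g(y^t)$. Uncoupled orbits driven by the same maps approach each other, and $g$ is uniformly continuous. So $\overline g$ and $\underline g$ are unchanged if we restart the orbit at any time $s\ge0$ from any point. They therefore do not depend on $y^0$, and for every $s$ they are functions of the maps at times $t\ge s$. By Kolmogorov's zero-one law they are almost surely constant.

To find the constants, draw $y^0$ from $\mu^{\otimes L}$, independently of the maps. Then $g(y^t)$ is a bounded stationary sequence. By Birkhoff's theorem its averages converge almost surely to a limit with mean $\int g\dd\mu^{\otimes L}$. Hence $\overline g=\underline g=\int g\dd\mu^{\otimes L}$ almost surely. Applying this to a countable dense subset of $C(\T^{\Lil})$ finishes the proof.
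\end{proof}

The choice of shadow and the first estimate are those of \cite{BLP}. The second claim is a known type of ergodic theorem for random contractions; compare \cite{Elton} and \cite[Theorem 3.3]{BLP}. Together with Theorem \ref{thm:main}, the proposition gives the reduction for almost every noise realization and every initial condition, which is the content of \cite[Corollaries 3.5 and 3.10]{BLP}.

\subsection{The power-law graph is locally star-like}

As in \cite{BLP}, we count with the weights and then use concentration. We need the Chernoff--Bernstein bound \cite[Chapter 2]{CL}: a sum $X$ of independent Bernoulli variables satisfies $\PP(|X-\E X|\ge s)\le2\exp\big(-s^2/(2\E X+2s/3)\big)$. In particular, with probability at least $1-2N^{-2}$,
\begin{equation}\label{eq:chernoff}
|X-\E X|\le2\sqrt{\E X\log N}+2\log N .
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $c,C$ denote positive constants independent of $N$. Since $i_0\asymp w^{\beta-1}$, we have $c\le i_0\le N$ for large $N$. Then \eqref{eq:weights} gives $cw\le w_j\le Cw(N/j)^a$. Using $\sum_{j\le J}j^{-a}\le J^{1-a}/(1-a)$, we get $V\asymp Nw$ and, for $s>0$,
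\begin{equation}\label{eq:wtail}
\#\{j:w_j>s\}\le CN(w/s)^{\beta-1},\qquad\frac1V\sum_{w_j>s}w_j\le C(w/s)^{\beta-2}.
\end{equation}
The edge $ij$ has probability exactly $w_iw_j/V$ when $j\ne i$ and $w_j\le V/m$. Hence
\[
w_i\ge\E k_i\ge w_i\big(1-C(wm/V)^{\beta-2}-m/V\big)=w_i(1-o(1)),
\]
uniformly in $i$. Let $X_i$ count the neighbors $j$ of $i$ with $w_j>\delta/2$. By \eqref{eq:wtail}, $\E X_i\le Cmq$. With probability at least $1-4/N$, all the $k_i$ and $X_i$ satisfy \eqref{eq:chernoff}, and we work on this event.

Every node with $w_j\le\delta/2$ has degree less than $\delta$. Thus $N-L\le CN(w/\delta)^{\beta-1}=o(N)$, and every hub satisfies
\[
1-\nu_i\le X_i/\Delta\le C(mq+\log N)/\Delta .
\]
Finally, $k_i=w_i+o(m)$ uniformly in $i$. For each fixed $\theta\in(0,1)$,
\[
\#\{j:w_j\ge\theta m\}=\lfloor1+i_0(\theta^{1-\beta}-1)\rfloor\asymp w^{\beta-1}.
\]
Taking one value of $\theta$ on each side of $c_{\mathrm{hub}}$ gives $M\asymp w^{\beta-1}$.
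\end{proof}

\appendix
\section{Proofs of Theorems A and C}

Consider Example \ref{eg} on any $(\Delta,\delta,\nu)$-locally star-like graph. Here $K_0=17/6$, $K_1=2\pi$ and $\lambda=1/2$. Put $\gamma=\alpha\delta/\Delta$. Proposition \ref{prop:contr} gives $\varepsilon_s\le17\gamma/3$, so \eqref{eq:compare} becomes
\begin{equation}\label{eq:example}
|\xi_i^t-Y_i^t|\le\eta,\qquad Y_i^t=\frac{\alpha_i}{n_i}\sum_{j\in J_i}\sin2\pi y_j^t ,
\end{equation}
with $\eta$ as in \eqref{eq:eta}. At each time the $y_j^t$ are independent and uniform. By \eqref{eq:hoeffding} and \eqref{eq:closed}, for $r>0$,
\begin{align}
\PP\Big(\max_{i\in\Hil}|Y_i^t|\ge\alpha r\Big)&\le2Me^{-\nu\Delta r^2/2}\quad\text{for every }t,\label{eq:onetime}\\
\freq\{t:\|\xi^t\|>\alpha r+\eta\}&\le2Me^{-\nu\Delta r^2/2}\quad\text{almost surely}.\label{eq:freq}
\end{align}

We also use the Berry--Esseen theorem \cite[Section XVI.5]{Feller}. For $n$ independent copies of a centered variable with variance $\sigma^2$ and third absolute moment $\tau$, the distribution function of the sum is within $3\tau\sigma^{-3}n^{-1/2}$ of the centered normal one with the same variance. For $\sin2\pi y$ we have $\sigma^2=1/2$ and $\tau=4/(3\pi)$, so $3\tau\sigma^{-3}<4$. With \eqref{eq:example} this gives
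\begin{equation}\label{eq:BE}
F_i(s-\eta)-4n_i^{-1/2}\le\PP(\xi_i^t\le s)\le F_i(s+\eta)+4n_i^{-1/2}.
\end{equation}

\subsection{Proof of Theorem A}

On the star, $M=\nu=\delta=1$ and $\Delta=L$, so $\eta\le36\alpha^2/L\le\alpha L^{-1/2}/4$.

For (i), put $u=L\varepsilon^2\alpha^{-2}\ge9$ and take $r=3\varepsilon/(4\alpha)$ in \eqref{eq:freq}. Then $\alpha r+\eta\le\varepsilon$, and the bound is $2e^{-9u/32}\le e^{-u/9}$.

For (ii), put $v=L^{1-2\kappa}\ge1$ and $r=\frac{11}4L^{-\kappa}$, so that $\alpha r+\eta\le3\alpha L^{-\kappa}$. Summing \eqref{eq:onetime} over $t\in I$ bounds the probability of failure by $2e^{2v-121v/32}\le e^{-v}$.

Item (iii) follows from \eqref{eq:BE}.\qed

\subsection{Proof of Theorem C}

In (i) the hypothesis gives $\eta\le2\varepsilon/3$, and we take $r=\varepsilon/(3\alpha)$ in \eqref{eq:freq}. Item (iii) is \eqref{eq:BE}. The orders of magnitude there follow from Theorem B and $\log N=o(\delta)$.

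For bounded $\alpha$, item (ii) can be proved just as on the star. If $\alpha$ grows, the worst-case shadowing error $\gamma$ may exceed $\Delta^{-\kappa}$, and the argument indicated in \cite{BLP} no longer suffices. A cancellation covers the whole range. Put
\[
R_i^t=\frac1{n_i}\sum_{j\in J_i}\big(\sin2\pi x_j^t-\sin2\pi y_j^t\big).
\]

\begin{lemma}\label{lem:cancel}
There is an absolute constant $C$ such that $\PP\big(|R_i^t|>C\gamma(r+\gamma)\big)\le4e^{-n_ir^2/2}$ for all $i\in\Hil$, $t\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
We have $R_i^0=0$, so let $t\ge1$. By \eqref{eq:dyn},
\[
x_j^t=y_j^t+a_j-c_j\omega_j^{t-1}\mod1,\qquad c_j=\frac{\alpha k_j}{3.6\,\Delta_0},
\]
where $a_j$ is a function of $(x^{t-1},y^{t-1})$. For $j\in\Lil$, both $a_j$ and $c_j$ are $O(\gamma)$. Taylor's formula gives
\[
R_i^t=\frac{2\pi}{n_i}\sum_{j\in J_i}a_j\cos2\pi y_j^t-\frac{2\pi}{n_i}\sum_{j\in J_i}c_j\,\omega_j^{t-1}\cos2\pi y_j^t+O(\gamma^2).
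\]
Given $(x^{t-1},y^{t-1})$, the $y_j^t$ are independent, and each is uniform on four equally spaced points. So the terms of the first sum are conditionally independent and centered. The terms of the second sum are independent. They are centered because $\omega_j^{t-1}=\lfloor4y_j^t\rfloor$ almost surely and
\[
\int_0^1\lfloor4y\rfloor\cos2\pi y\dd y=\frac{0-1-2+3}{2\pi}=0 .
\]
Apply \eqref{eq:hoeffding} to each sum.
\end{proof}

Now put $v=\Delta^{1-2\kappa}$ and $r=\frac{11}4\Delta^{-\kappa}$. The hypothesis on $\alpha$ gives $\gamma^2=o(\delta/\Delta)$. Since $\kappa<1-\ldn$, it follows that $C\gamma(r+\gamma)=o(\Delta^{-\kappa})$. Outside the events in \eqref{eq:onetime} and Lemma \ref{lem:cancel},
\[
|\xi_i^t|\le|Y_i^t|+\alpha|R_i^t|+\tfrac{17}6\alpha(1-\nu)\le\big(\tfrac{11}4+o(1)+\tfrac{17}{72}\big)\alpha\Delta^{-\kappa}\le3\alpha\Delta^{-\kappa}.
\]
The union of these events over all hubs and all $t\in I$ has probability at most $6N\exp(2v-\frac{121}{32}\nu v)$. This is at most $e^{-v}$ for large $N$, because $\nu\to1$ and $v/\log N\to\infty$.\qed

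\subsection{Necessity of the corrections}\label{sec:necessary}

This subsection justifies Remark \ref{rem:corr} and is not used elsewhere. Take $\beta=4$ and $\alpha=1$, so that all edge probabilities tend to zero. Let $X$ count the neighbors of hub $1$ with weight above $2\delta$. There are $\asymp N(w/\delta)^3$ nodes of such weight, so \eqref{eq:wtail} gives $\E X\asymp\Delta q$. On the event used in the proof of Theorem B none of them has low degree, so $1-\nu_1\ge X/k_1$.

\textbf{Point (a).} Let $\ldn=1/2$ and $w=1$. Then $q\asymp1/\Delta$ and $\E X\asymp1$. By Poisson approximation, $X$ exceeds any given constant with probability bounded away from zero. So $1-\nu=O(q)$ cannot hold with probability tending to one.

\textbf{Point (b).} Let $\ldn=1/3$, and let $w$ be a constant so large that nodes $1,2,3$ are hubs with high probability. The expected number of common neighbors of two of them is $O(m^2/N)=o(1)$. So with high probability $J_1,J_2,J_3$ are disjoint, and then $Y_1^t,Y_2^t,Y_3^t$ are independent. We have $\eta=O(\Delta^{-2/3})$, so $\varepsilon=\theta\Delta^{-1/2}$ is admissible in C(i) for any fixed $\theta>0$. By \eqref{eq:example}, \eqref{eq:closed} and Berry--Esseen, almost surely
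\[
\freq\{t:\|\xi^t\|\le\varepsilon\}\le\prod_{i=1}^3\PP(|Y_i^0|\le\varepsilon+\eta)\le C\theta^3+o(1).
\]
For small $\theta$ this is less than $1-e^{-u/19}=1-e^{-\nu\theta^2/19}$.

\textbf{Points (c) and (d).} Let $\ldn=1/10$. Then $q\ge c\Delta^{-1/5}$, and \eqref{eq:chernoff} gives $1-\nu_1\asymp q$ with high probability. At time zero,
\[
\xi_1^0=\frac1{\Delta_0}\sum_{j\in\Nil_1}\sin2\pi x_j^0-(1-\nu_1)\frac{k_1}{\Delta_0}\Big(\sin2\pi x_1^0+\frac{\omega_1^0}{3.6}\Big).
\]
The first term is centered with standard deviation $O(\Delta^{-1/2})=o(q)$. Hence, for some $c>0$, we have $\xi_1^0\le-cq$ with probability bounded away from zero. For $w=\delta/\log N$ we get $q=(\log N)^{-2}\gg\Delta^{-\kappa}$, so C(ii) fails without a condition on $1-\nu$. For $w=1$ we get $q\asymp\Delta^{-1/5}$, whereas the inverted exponent would give C(iii) with a shift of only $O(\Delta^{-9/20})$.

\begin{thebibliography}{PvST20}

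\bibitem[AT26]{AT} M. Ahmad and M. Tanzi, \emph{Observable Lyapunov exponents for globally coupled maps in the mean-field limit}, arXiv:2609.27484, 2026.

\bibitem[Bil99]{Billingsley} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[BL19]{BL} S. Bobkov and M. Ledoux, \emph{One-dimensional empirical measures, order statistics, and Kantorovich transport distances}, Mem. Amer. Math. Soc. \textbf{261} (2019), no. 1259.

\bibitem[BLP24]{BLP} Z. Bian, J. S. W. Lamb and T. Pereira, \emph{Mean-field and fluctuations for hub dynamics in heterogeneous random networks}, arXiv:2408.11178, 2024.

\bibitem[Boi11]{Boissard} E. Boissard, \emph{Simple bounds for convergence of empirical and occupation measures in 1-Wasserstein distance}, Electron. J. Probab. \textbf{16} (2011), 2296--2333.

\bibitem[CL06]{CL} F. Chung and L. Lu, \emph{Complex graphs and networks}, CBMS Regional Conference Series in Mathematics 107, Amer. Math. Soc., 2006.

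\bibitem[Elt87]{Elton} J. H. Elton, \emph{An ergodic theorem for iterated maps}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 481--488.

\bibitem[Fel71]{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem[Hoe63]{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[KN74]{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.

\bibitem[PvSL13]{PvSL} T. Pereira, S. van Strien and J. S. W. Lamb, \emph{Dynamics of coupled maps in heterogeneous random networks}, arXiv:1308.5526, 2013.

\bibitem[PvST20]{PvST} T. Pereira, S. van Strien and M. Tanzi, \emph{Heterogeneously coupled maps: hub dynamics and emergence across connectivity layers}, J. Eur. Math. Soc. \textbf{22} (2020), 2183--2252.

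\end{thebibliography}
\end{document}
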